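\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qed}{\nobreak\hfill$\Box$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}


\begin{document}

\title{$L^p$ estimates for Baouendi-Grushin operators\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $1<p<\infty$ we characterize the weights $0\le\phi\in L^1_{loc}(\R^N)$ for which $\Delta_x+\phi(x)\Delta_y$ satisfies the second order estimates in $L^p(\R^{N+M})$, mixed derivatives included. All weights of the reverse H\"older class $B_p(\R^N)$ are admissible, and there are no others when $p>N/2$.
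\end{abstract}

\section{Introduction}
This paper deals with the operator $L=\Delta_x+\phi(x)\Delta_y$, $x\in\R^N$, $y\in\R^M$, where $\phi$ is any nonnegative, locally integrable function which is not identically zero. For each $1<p<\infty$ we find all the weights $\phi$ such that
\begin{equation}\label{main}
\|D_{xx}u\|_p+\|\phi^{\frac12}D_{xy}u\|_p+\|\phi D_{yy}u\|_p\le C\|Lu\|_p
\end{equation}
holds on the domain $D_p(L)$ of $L$ in $L^p(\R^{N+M})$. Our main result, Theorem \ref{Tmain}, states that \eqref{main} is equivalent to each of the following conditions.
\begin{itemize}
\item The operators $t\phi(\lambda-\Delta+t\phi)^{-1}$, $t,\lambda>0$, are uniformly bounded in $L^p(\R^N)$.
\item $\log\phi\in BMO$ and $\phi$ satisfies the testing inequality \eqref{testing} on dyadic cubes. We call $K_p$ this class of weights.
\end{itemize}
The class $K_p$ contains the reverse H\"older class $B_p$ and coincides with it if $p>N/2$, hence for every $p$ if $N\le2$. For $p\le N/2$ it is strictly larger. For instance, when $\phi=|x|^\alpha$ with $\alpha>-N$, estimate \eqref{main} holds precisely if $\alpha p>-N$, or $p<N/2$, or $(\alpha,p)=(-2,N/2)$. For $\phi\in K_p$ we also describe $D_p(L)$.

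\smallskip

The closest earlier work is that of Metafune, Negro and Spina \cite{MNS}. They estimate the pure second derivatives for $\phi=|x|^\alpha$, $\alpha>0$, and all $p$, and for continuous $\phi\in B_2$ when $p=2$. In the 2019 preprint of that paper the mixed derivatives are treated for powers if $N=1$, and for $p=2$ if $\phi\in B_2\cap B_N$. They suggest that their results might extend to $\phi\in B_p$, and Corollary \ref{Cmain} confirms this. Even integer powers are covered by analysis on nilpotent groups, see \cite{folland, RS}; for Riesz transforms of Grushin operators with power weights see also \cite{JST, He}. For Schr\"odinger operators, the $L^p$ maximal inequality with a $B_p$ potential is due to Shen \cite{shen} for $p\ge N/2$ and to Auscher and Ben Ali \cite{AB} in general, and singular potentials such as $|x|^{-2}$ are studied in \cite{okazawa}. Ouhabaz \cite{ou2} has recently proved square function estimates, for arbitrary nonnegative potentials, for spectral multipliers and, when $p\le 2$, for first order Riesz transforms. These results do not cover the operators $t\phi(\lambda-\Delta+t\phi)^{-1}$, which can be unbounded.

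\smallskip

We need neither the subelliptic distance nor local estimates for subsolutions of $L$. As in \cite{JST, MNS2}, we take the Fourier transform in $y$ and apply an operator-valued multiplier theorem. The main point is that, for the family above, uniform boundedness already implies the square function estimates required by that theorem. To see this we compare the family, from above and from below, with averages along chains of dyadic cubes, and we prove a maximal theorem for these averages. This last step borrows ideas from the theory of one-sided weights of Sawyer \cite{sawyer} and Mart\'{\i}n-Reyes \cite{MR}. The testing inequality is modelled on those of \cite{HW, KS, ARS}, and the combination of subharmonicity with properties of the weight comes from \cite{AB}. Mixed derivatives are handled by a pointwise interpolation inequality of the kind studied in \cite{MK, MS}.

\smallskip

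Section 2 contains the definition of $L$ and its relation with Schr\"odinger operators. In Section 3 we introduce $K_p$, compare it with $B_p$ and prove the maximal inequalities. The main theorem is stated and proved in Section 4.

\smallskip

{\bf Notation} Throughout, $1<p<\infty$. The symbols $L^p$ and $\|\cdot\|_p$ refer to $\R^N$ or to $\R^{N+M}$, according to the function involved, and $L^\infty_c$ is the space of bounded functions with compact support. We write $\av{f}_E$ for the mean of $f$ over $E$, $A_rf(x)=\av{f}_{B(x,r)}$, and $\cM$ for the uncentered Hardy-Littlewood maximal operator on $\R^N$. The letters $P,Q,R,S$ denote standard dyadic cubes of $\R^N$, and $\ell(Q)$ is the side of $Q$. By $a\simeq b$ we mean $ca\le b\le Ca$.

\section{The operator and its partial Fourier transform}
Let $0\le\phi\in L^1_{loc}(\R^N)$, $\phi\not\equiv0$. Derivatives in $x$ are distributional, while derivatives in $y$ are taken on sections. Thus $\phi^{k/2}D_y^ku\in L^p$ means that $u(x,\cdot)\in W^{k,p}(\R^M)$ for a.e. $x$ with $\phi(x)>0$, and that the product, set equal to $0$ where $\phi=0$, is in $L^p$. With these domains the operators $\phi^{k/2}D^k_y$ are closed. We put $D_{xy}u=\nabla_y(\nabla_xu)$.

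\begin{defi}
$-L$ is the operator associated with the form
$$
\mathfrak a(u,v)=\int_{\R^{N+M}}\big(\nabla_xu\cdot\nabla_x\overline v+\phi\,\nabla_yu\cdot\nabla_y\overline v\big),\qquad
D(\mathfrak a)=\{u\in L^2:\nabla_xu,\ \phi^{\frac12}\nabla_yu\in L^2\}.
$$
\end{defi}
This is a densely defined, closed, symmetric form which satisfies the Beurling-Deny criteria. Hence $e^{tL}$ extends to a contraction semigroup in $L^p$, see \cite{ou}. Its generator is again called $L$, and $D_p(L)$ is its domain.

For $t,\lambda>0$ let $J_\lambda(t)=(\lambda-\Delta+t\phi)^{-1}$ be the resolvent of the Schr\"odinger operator with form domain $\{v\in H^1(\R^N):\phi^{1/2}v\in L^2\}$. It is positive, symmetric, nonincreasing in $t$ and dominated by $(\lambda-\Delta)^{-1}$. In particular it acts in every $L^p$, with $\|\lambda J_\lambda(t)\|\le1$ and $|\lambda J_\lambda(t)f|\le C\cM f$. Applying Plancherel's theorem in $y$ to $\mathfrak a$ we obtain
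\begin{equation}\label{fourier}
\big((\lambda-L)^{-1}f\big)^{\wedge}(\cdot,\xi)=J_\lambda(|\xi|^2)\hat f(\cdot,\xi),\qquad f\in L^2.
\end{equation}

\begin{defi}
Set $T_\lambda(t)=t\phi J_\lambda(t)$. The weight $\phi$ satisfies $(S_p)$, with constant $C_0$, if
$$\|T_\lambda(t)f\|_p\le C_0\|f\|_p\qquad\text{for all } t,\lambda>0,\ f\in L^p(\R^N).$$
\end{defi}
This condition and its constant are preserved when $\phi$ is replaced by $c\phi(x_0+r\,\cdot)$, $c,r>0$.

\begin{lem}\label{Lres}
Let $Y=\{v\in W^{2,p}(\R^N):\phi v\in L^p\}$, with its natural norm, and let $t,\lambda>0$.
\begin{itemize}
\item[(i)] If $(S_p)$ holds, then $\lambda-\Delta+t\phi$ is an isomorphism from $Y$ to $L^p$, with inverse $J_\lambda(t)$. The map $t\mapsto J_\lambda(t)\in\mathcal L(L^p,Y)$ is smooth and $tJ_\lambda'=-J_\lambda T_\lambda$.
\item[(ii)] If $\phi\in L^p_{loc}$, then $(\lambda-\Delta+t\phi)C_c^\infty$ is dense in $L^p$, and $J_\lambda(t)(\lambda-\Delta+t\phi)v=v$ for $v\in C_c^\infty$.
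\end{itemize}
\end{lem}
{\sc Proof.} Suppose that $v\in L^q$ for some $1<q<\infty$, that $\phi v\in L^1_{loc}$ and that $(\lambda-\Delta+t\phi)v=0$ in the sense of distributions. By Kato's inequality \cite{kato}, $|v|$ is subharmonic, and therefore $v=0$. For $q=p$ this is the injectivity in (i), and for $q=p'$ it gives the density in (ii).

If $f\in L^\infty_c$, then $v=J_\lambda(t)f$ is a distributional solution of $(\lambda-\Delta+t\phi)v=f$. Testing this equation and using the symmetry of $J_\lambda(t)$ we get the identity in (ii). Under $(S_p)$ the equation and the Calder\'on-Zygmund inequality give $\|v\|_Y\le C\|f\|_p$, so that surjectivity follows by density. Finally, $J_\lambda(t)$ is the inverse of an affine function of $t$, hence it is smooth and $J_\lambda'=-J_\lambda\phi J_\lambda$. \qed

A family $\mathcal A$ of operators in $L^p(\R^N)$ is $\mathcal R$-bounded if
$$\Big\|\Big(\sum_i|T_if_i|^2\Big)^{\frac12}\Big\|_p\le C\Big\|\Big(\sum_i|f_i|^2\Big)^{\frac12}\Big\|_p$$
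for all finite choices of $T_i\in\mathcal A$ and $f_i\in L^p$. The property is stable under sums, products and multiplication by bounded scalars. The family $\{\cM\}$ satisfies the same inequality, by the Fefferman-Stein theorem \cite{FS}. We use the following multiplier theorem, see \cite[Theorem 4.6]{KW}.

\begin{teo}\label{mikhlin}
Let $\mathbf m:\R^M\setminus\{0\}\to\mathcal L(L^p(\R^N))$ be smooth and let $\{|\xi|^{|\gamma|}D^\gamma\mathbf m(\xi):\xi\ne0,\ |\gamma|\le M\}$ be $\mathcal R$-bounded. Then $\mathbf m$ is a Fourier multiplier of $L^p(\R^M;L^p(\R^N))=L^p(\R^{N+M})$, with norm controlled by the $\mathcal R$-bound.
\end{teo}

\section{The weights of class $K_p$}
In this section $\phi>0$ a.e. and $\log\phi\in BMO(\R^N)$. We fix a bound $\kappa>0$ for the mean oscillation of $\log\phi$ over balls and cubes, and set
$$
\phi_E=\exp\av{\log\phi}_E,\qquad m(Q)=\ell(Q)^2\phi_Q,\qquad d\nu=\phi^p\,dx,
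$$
$$
\Lambda_Q(x)=\sum_{x\in R\subseteq Q}m(R),\qquad E(Q,s)=\{x\in Q:\Lambda_Q(x)\le s\}.
$$
Since $\phi_R\to\phi(x)$ as $R$ shrinks to $x$, $\Lambda_Q$ is finite a.e. The following facts are standard, see \cite{stein}.

First, $\phi_E\simeq\phi_{E'}$ if $E,E'$ are intersecting balls or cubes of comparable size. Next, by the inequalities of Chebyshev and John-Nirenberg, there is $\delta>0$ such that for every ball $B$ and $D>1$
\begin{equation}\label{JN}
|B\cap\{\phi>D\phi_B\}|\le\frac{\kappa|B|}{\log D},\qquad \av{\phi^{-\delta}}_B\le C\phi_B^{-\delta}.
\end{equation}
Finally, let $\Gamma_Q$ be the set of all $z\in Q$ such that $|\log\phi_R-\log\phi_Q|\le2\kappa$ whenever $z\in R\subseteq Q$. The weak type inequality for the dyadic maximal function gives
\begin{equation}\label{good}
|\Gamma_Q|\ge\tfrac12|Q|,\qquad\text{and}\qquad \phi\simeq\phi_Q,\quad\Lambda_Q\simeq m(Q)\quad\text{a.e. in }\Gamma_Q.
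\end{equation}

\begin{defi}\label{DK}
A weight $\phi$ belongs to $K_p$ if $\phi>0$ a.e., $\log\phi\in BMO$, and there is $C$ such that for every dyadic cube $Q$ and every $s>0$ the set $E=E(Q,s)$ satisfies
\begin{equation}\label{testing}
\sum_{R\subseteq Q}|R|\left(\frac{\ell(R)^2}{|R|}\int_{E\cap R}\phi^p\right)^{p'}\le Cs^{p'}\int_E\phi^p<\infty.
\end{equation}
\end{defi}

It is often easier to work with the equivalent Hardy inequality.

\begin{prop}\label{Phardy}
Let $\log\phi\in BMO$. Then $\phi\in K_p$ if and only if, for all $Q$, $s>0$ and $c_R\ge0$,
\begin{equation}\label{hardy}
\int_{E(Q,s)}\Big(\sum_{R\subseteq Q}\ell(R)^2c_R\chi_R\Big)^p d\nu\le Cs^p\sum_{R\subseteq Q}c_R^p|R|.
\end{equation}
\end{prop}
{\sc Proof.} Let $\mu$ be the restriction of $\nu$ to $E(Q,s)$. Both conditions imply that $\mu$ is finite. By duality, \eqref{hardy} is equivalent to
$$\sum_{R\subseteq Q}|R|\left(\frac{\ell(R)^2}{|R|}\int_Rg\,d\mu\right)^{p'}\le Cs^{p'}\int g^{p'}d\mu,\qquad g\ge0,$$
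and $g=1$ gives \eqref{testing}. Conversely, if $P\subseteq Q$, then $E(Q,s)\cap P$ is empty or equals $E(P,s')$ for some $s'\le s$. Thus \eqref{testing} shows that the numbers $a_R=|R|(\ell(R)^2\mu(R)/|R|)^{p'}$ satisfy $\sum_{R\subseteq P}a_R\le Cs^{p'}\mu(P)$ for all $P\subseteq Q$. The displayed inequality follows from the dyadic Carleson embedding theorem for $\mu$. \qed

Recall that $\phi\in B_p$ if $\phi\in L^p_{loc}$, $\phi>0$ a.e. and $\av{\phi^p}_B^{1/p}\le C\av{\phi}_B$ for all balls $B$.

\begin{prop}\label{PB}
$B_p\subseteq K_p$, and equality holds if $p>N/2$.
\end{prop}
{\sc Proof.} A weight $\phi\in B_p$ is in $A_\infty$. Hence $\log\phi\in BMO$ and $\nu(R)\le C\phi_R^p|R|$, see \cite[Chapter V]{stein}. On $E(Q,s)$ we have
$$\sum_{R\subseteq Q}\ell(R)^2c_R\chi_R\le s\sup_{R\subseteq Q}\frac{c_R}{\phi_R}\chi_R\le s\Big(\sum_{R\subseteq Q}\frac{c_R^p}{\phi_R^p}\chi_R\Big)^{\frac1p},$$
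and \eqref{hardy} follows by integration.

Now let $\phi\in K_p$ and $2p>N$. Taking only $c_Q\neq0$ in \eqref{hardy} we get
\begin{equation}\label{one}
\nu(E(Q,s))\le Cs^p\ell(Q)^{N-2p}.
\end{equation}
Let $Q=R_0\supset R_1\supset\cdots$ be the dyadic subcubes of $Q$ containing a given point, and $\sigma_n=\sum_{i\le n}m(R_i)$. By \eqref{good}, $\Gamma_{R_n}\subseteq E(Q,C\sigma_n)$ and $\nu(\Gamma_{R_n})\simeq m(R_n)^p\ell(R_n)^{N-2p}$. So \eqref{one} yields $m(R_n)\le C2^{-n(2-N/p)}\sigma_n$. Since $\sigma_n\le C\sigma_{n-1}$, it follows that $\sigma_n\le(1+C2^{-n(2-N/p)})\sigma_{n-1}$. Therefore $\Lambda_Q\le Cm(Q)$ on all of $Q$, and \eqref{one} gives $\nu(Q)\le C\phi_Q^p|Q|$. Covering a ball $B$ by $2^N$ dyadic cubes of comparable size and using Jensen's inequality, we obtain $\av{\phi^p}_B^{1/p}\le C\phi_B\le C\av{\phi}_B$. \qed

\begin{prop}\label{Ppower}
Let $\alpha>-N$. Then $|x|^\alpha\in K_p$ if and only if $\alpha p>-N$, or $2p<N$, or $\alpha=-2$ and $2p=N$.
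\end{prop}
{\sc Proof.} Since $|x|^\alpha\in B_p$ exactly when $\alpha p>-N$, Proposition \ref{PB} leaves two cases: $2p<N$, and $2p=N$ with $\alpha\le-2$. Note that $\phi_R\simeq(|x|+\ell(R))^\alpha$ for $x\in R$.

Let $2p<N$ and $\rho(x)=\min\{|x|,\ell(Q)\}$. The term of $\Lambda_Q(x)$ with $\ell(R)\simeq\rho(x)$ shows that $\phi\le Cs\rho^{-2}$ on $E(Q,s)$. Put $\omega_R=\min\{\ell(R)/\rho,\rho/\ell(R)\}^\eps$, so that $\sum_R\omega_R\chi_R\le C_\eps$. By H\"older's inequality the left hand side of \eqref{hardy} is at most
$$Cs^p\sum_{R\subseteq Q}c_R^p\int_R\Big(\frac{\ell(R)}{\rho}\Big)^{2p}\omega_R^{1-p}\le Cs^p\sum_{R\subseteq Q}c_R^p\int_R\bigg(1+\Big(\frac{\ell(R)}{|x|}\Big)^{2p+\eps(p-1)}\bigg)dx.$$
For small $\eps$ the last integral is at most $C|R|$.

If $2p=N$, then \eqref{testing} reads $\sum_{R\subseteq Q}\nu(E\cap R)^{p'}\le Cs^{p'}\nu(E)<\infty$. Let $\alpha=-2$. It suffices to prove that $\nu(E)<\infty$ and that $\sum_{x\in R\subseteq Q}\nu(E\cap R)^{p'-1}\le Cs^{p'}$ for $x\in E$. The cubes with $2\sqrt N\ell(R)\le|x|$ satisfy $\nu(R)\le Cm(R)^p$ and contribute at most $C\Lambda_Q(x)^{p'}$. The other cubes have $m(R)\simeq1$, so there are at most $Cs$ of them, and there are none unless $s\ge c$. For such a cube, the same count shows that $E\cap R$ lies in $\{2^{-Cs}\ell(R)\le|z|\le C\ell(R)\}$. Hence $\nu(E\cap R)\le Cs$, and both claims follow.

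Finally let $2p=N$, $\alpha<-2$ and $Q=[0,2^n)^N$. Then $\Lambda_Q\simeq|x|^{2+\alpha}$ on $Q$. For a large $s$, independent of $n$, we have $Q\cap\{|x|\ge1\}\subseteq E\subseteq\{|x|\ge c\}$, and so $\nu(E)\le C$. On the other hand $\nu(E\cap[0,2^j)^N)\ge c$ for $1\le j\le n$. Thus \eqref{testing} fails as $n\to\infty$. \qed

In particular, unlike $B_p$, the condition $K_p$ is not open in $p$.

\subsection{Maximal inequalities}
For $f\ge0$ and $s>0$ let $k_s(\tau)=s(s+\tau)^{-2}$ and
$$
\Pi_sf(x)=\sum_{R\ni x}k_s(\Lambda_R(x))\,\ell(R)^2\av{f}_R,\qquad
\cM_\phi f(x)=\sup_{Q\ni x}\frac1{\Lambda_Q(x)}\sum_{x\in R\subseteq Q}\ell(R)^2\av{f}_R.
$$
Writing $k_s(\Lambda)=\int_\Lambda^\infty|k_s'|$ and using $\int_0^\infty\tau|k_s'(\tau)|\,d\tau=1$, we see that
\begin{equation}\label{PiM}
\Pi_sf\le\cM_\phi f.
\end{equation}

\begin{teo}\label{Tmax}
Let $\phi\in K_p$. For nonnegative $f$ and finite families of nonnegative $f_j$, $j\in\Z$,
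\begin{align}
\|\cM_\phi f\|_{L^p(\nu)}&\le C\|f\|_p,\label{max1}\\
\Big\|\sum_j\Pi_{2^j}f_j\Big\|_{L^p(\nu)}&\le C\Big\|\sum_jf_j\Big\|_p.\label{max2}
\end{align}
\end{teo}

We begin with a discrete version of \eqref{max1}. Let $\mathcal T$ be a family of dyadic cubes with a largest element. For $R\subseteq S$ in $\mathcal T$ put $[R,S]=\{P\in\mathcal T:R\subseteq P\subseteq S\}$, and let $R^+$ be the smallest cube of $\mathcal T$ strictly containing $R$. For $I\subseteq\mathcal T$ and $b:\mathcal T\to[0,\infty)$ set
$$m(I)=\sum_{P\in I}m(P),\qquad \sum_Imb=\sum_{P\in I}m(P)b_P,\qquad \cN b(R)=\max_{S\supseteq R}\frac1{m([R,S])}\sum_{[R,S]}mb.$$

\begin{lem}\label{Ltree}
Let $\mathcal T$ be finite and $w_R>0$. Assume that $m(R)\le C_1m(R^+)$ and that
\begin{equation}\label{treehardy}
\sum_{R\subseteq S,\ m([R,S])\le s}w_R\Big(\sum_{[R,S]}mc\Big)^p\le C_1s^p\sum_{R\subseteq S}w_Rc_R^p
\end{equation}
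for all $S\in\mathcal T$, $s>0$, $c\ge0$. Then $\cN$ is bounded in $\ell^p(w)$, with a bound depending only on $p$ and $C_1$.
\end{lem}
{\sc Proof.} Norms are taken in $\ell^p(w)$. We first prove the weak type inequality
\begin{equation}\label{weak}
w(\{\cN b>\lambda\})\le C\lambda^{-p}\|b\|^p,
\end{equation}
for which we may take $\lambda=1$. Let $v(R)=\max_{S\supseteq R}\sum_{[R,S]}m(b-1)$, so that $O=\{\cN b>1\}=\{v>0\}$. We have $v(R)=m(R)(b_R-1)+\max\{v(R^+),0\}$, the last term being absent for the largest cube. For $R\in O$ let $S(R)$ be the largest $S$ with $[R,S]\subseteq O$. The sets $O_S=\{R\in O:S(R)=S\}$ form a partition of $O$. For $R\in O_S$ the recursion gives $v(R)=\sum_{[R,S]}m(b-1)>0$, that is
$$\zeta(R):=\sum_{[R,S]}mb>m([R,S]).$$
Fix $S$. For $i\in\Z$ define $c^i$, equal to zero outside $O_S$, by
$$m(R)c^i_R=\big|\big(\zeta(R)-m(R)b_R,\ \zeta(R)\big]\cap(2^{i-1},2^i]\big|,\qquad R\in O_S.$$
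Then $\sum_ic^i_R=b_R$ on $O_S$. If $R\in O_S$ and $2^i\le\zeta(R)<2^{i+1}$, then $\sum_{[R,S]}mc^i=2^{i-1}$ and $m([R,S])\le2^{i+1}$. By \eqref{treehardy} these cubes have total weight at most $C\|c^i\|^p$. Summing over $i$ we get $w(O_S)\le C\sum_{O_S}w_Rb_R^p$, and summing over $S$ we get \eqref{weak}.

To pass to the strong type, let $F=\cN b$ and fix an integer $n\ge2$. For $\lambda\in2^\Z$ set
$$b_\lambda=b\,\chi_{\{\lambda/4<b\le2^n\lambda\}},\qquad h_\lambda=\big(\min\{F,2^n\lambda\}-2\lambda\big)_+.$$
Suppose that $\lambda<F(R)\le2\lambda$, and choose $I=[R,S]$ with $\sum_Imb>\lambda m(I)$. Either $\cN b_\lambda(R)>\lambda/4$, or
\begin{equation}\label{big}
\sum_{I\cap\{b>2^n\lambda\}}mb>\frac\lambda2\,m(I).
\end{equation}
In the second case let $2\lambda\le\tau\le2^n\lambda$, and split $I\cap\{F>\tau\}$ into maximal runs $I'$ of consecutive cubes. Since $F(R)\le\tau$, just below each run there is a cube $P\in I$ with $F(P)\le\tau$. Hence
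$$\sum_{I'}mb\le\tau\big(m(I')+m(P)\big)\le(1+C_1)\tau\,m(I').$$
As $F\ge b$, \eqref{big} now gives $m(I\cap\{F>\tau\})\ge c\lambda m(I)/\tau$. Integration in $\tau$ yields $\cN h_\lambda(R)\ge cn\lambda$. By \eqref{weak} we conclude that
$$\lambda^pw(\{\lambda<F\le2\lambda\})\le C\|b_\lambda\|^p+Cn^{-p}\|h_\lambda\|^p.$$
Since $\sum_\lambda b_\lambda^p\le Cnb^p$ and $\sum_\lambda h_\lambda^p\le CnF^p$, summing over $\lambda$ gives $\|F\|^p\le Cn\|b\|^p+Cn^{1-p}\|F\|^p$. It remains to choose $n$ large. \qed

{\sc Proof.} (Theorem \ref{Tmax}, inequality \eqref{max1}). By monotone convergence in each orthant, it is enough to fix $Q_0$, restrict the supremum to $Q\subseteq Q_0$ and integrate over $Q_0$. We build a family $\mathcal T$ starting from $Q_0$. The children of $S\in\mathcal T$ are the maximal cubes $R\subset S$ such that
$$\av f_R>4\av f_S\qquad\text{or}\qquad|\log\phi_R-\log\phi_S|>4\kappa.$$
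They cover at most half of $S$, and we call $F_S$ the rest of $S$. The sets $F_S$ form a partition of $Q_0$ up to a null set, and $\phi\simeq\phi_S$ a.e. in $F_S$. A child $R$ of $S$ satisfies $\phi_R\simeq\phi_S$, hence $m(R)\le Cm(S)$. Set
$$w_S=\nu(F_S)\simeq\phi_S^p|S|,\qquad b_S=\av f_S/\phi_S.$$
Then $\sum_Sw_Sb_S^p\le C\sum_S|F_S|\av f_S^p\le C\|\cM f\|_p^p\le C\|f\|_p^p$.

If $S$ is the smallest cube of $\mathcal T$ containing a dyadic cube $Q$, then $\phi_Q\simeq\phi_S$ and $\av f_Q\le4\av f_S$. Summing geometric series we find $\Lambda_S(x)\simeq m([R,S])$ for $x\in F_R$, $R\subseteq S$. Therefore \eqref{hardy}, applied to the sequence which equals $\phi_Pc_P$ for $P\in\mathcal T$ and vanishes elsewhere, gives \eqref{treehardy}. Lemma \ref{Ltree}, applied to the cubes of $\mathcal T$ with side at least $2^{-n}\ell(Q_0)$, yields in the limit $\sum_Rw_R(\cN b(R))^p\le C\|f\|_p^p$.

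Now let $x\in F_R$ and $x\in Q\subseteq Q_0$, and let $S$ be the smallest cube of $\mathcal T$ containing $Q$. Put $I=[R,S]\setminus\{S\}$. Then
$$\sum_{x\in P\subseteq Q}\ell(P)^2\av f_P\le C\Big(\sum_Imb+m(Q)b_S\Big),\qquad\Lambda_Q(x)\ge m(I)+m(Q),$$
where the first sum runs over all dyadic $P$. We have $\sum_Imb\le m(I)\cN b(R)$ and, since $m(Q)\le Cm(S)$,
$$\frac{m(Q)b_S}{m(I)+m(Q)}\le C\frac{m(S)b_S}{m([R,S])}\le C\cN b(R).$$
So the restricted maximal function is at most $C\cN b(R)$ on $F_R$, and \eqref{max1} follows. \qed

The proof of \eqref{max2} rests on an oscillation estimate. Put $f=\sum_jf_j$ and $G=\sum_j\Pi_{2^j}f_j$.

\begin{lem}\label{Losc}
Let $x\in P$, with $s=\Lambda_P(x)$ and $\cM_\phi f(x)$ finite. Define
$$\gamma_P=\sum_{2^j\ge s}\Pi_{2^j}f_j(x),\qquad d\omega(z)=\frac1s\sum_{x\in Q\subseteq P}m(Q)\frac{\chi_{\Gamma_Q}(z)}{|Q|}\,dz.$$
Then $\omega$ has total mass in $[\frac12,1]$ and $\int|G-\gamma_P|\,d\omega\le C\cM_\phi f(x)$.
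\end{lem}
{\sc Proof.} The first claim follows from \eqref{good}. Write $\beta_j(R)=\ell(R)^2\av{f_j}_R$ and $\beta=\sum_j\beta_j$. For $x\in Q\subseteq P$ and $z\in\Gamma_Q$ we have $G(z)-\gamma_P=\Sigma_1+\Sigma_2+\Sigma_3-\Sigma_4$, where
\begin{align*}
\Sigma_1&=\sum_j\sum_{z\in R\subseteq Q}k_{2^j}(\Lambda_R(z))\beta_j(R),\\
\Sigma_2&=\sum_{2^j<s}\ \sum_{R\supsetneq Q}k_{2^j}(\Lambda_R(z))\beta_j(R),\\
\Sigma_3&=\sum_{2^j\ge s}\ \sum_{R\supsetneq Q}\big[k_{2^j}(\Lambda_R(z))-k_{2^j}(\Lambda_R(x))\big]\beta_j(R),\\
\Sigma_4&=\sum_{2^j\ge s}\ \sum_{x\in R\subseteq Q}k_{2^j}(\Lambda_R(x))\beta_j(R).
\end{align*}
Since $k_{2^j}\le1/s$ when $2^j\ge s$, we have $\Sigma_4\le\cM_\phi f(x)$. In $\Sigma_3$,
$$|\Lambda_R(z)-\Lambda_R(x)|=|\Lambda_Q(z)-\Lambda_Q(x)|\le Cs$$
by \eqref{good}. By the mean value theorem the bracket is at most $Cs(s+\Lambda_R(x))^{-2}$ in absolute value. Thus $|\Sigma_3|\le C\Pi_sf(x)\le C\cM_\phi f(x)$.

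In $\Sigma_1$ we have $\Lambda_R(z)\ge m(R)\ge c\ell(R)^2\phi_Q$. Summing first over the cubes $R$ of a fixed side, we get
$$\frac1{|Q|}\int_{\Gamma_Q}\Sigma_1\le\sum_j\av{f_j}_Q\sum_{i\in\Z}4^ik_{2^j}(c4^i\phi_Q)\le C\frac{\av f_Q}{\phi_Q}=C\frac{\beta(Q)}{m(Q)}.$$
Hence $\Sigma_1$ contributes at most $Cs^{-1}\sum_{x\in Q\subseteq P}\beta(Q)\le C\cM_\phi f(x)$.

For $\Sigma_2$ fix $R\ni x$, put $\Lambda=\Lambda_R(x)$, and note that $\Lambda_R(z)\ge\tau_Q:=\Lambda-\Lambda_Q(x)+m(Q)$. As $Q$ varies, with $x\in Q\subseteq P$ and $Q\subsetneq R$, the intervals $(\tau_Q-m(Q),\tau_Q]$ are disjoint and lie in $[(\Lambda-s)_+,\Lambda]$. Therefore, for $2^j<s$,
$$\frac1s\sum_Qm(Q)k_{2^j}(\tau_Q)\le\frac1s\int_{(\Lambda-s)_+}^\Lambda k_{2^j}\le9k_s(\Lambda).$$
Indeed, the middle term is at most $1/s$ if $\Lambda\le2s$, and at most $4s/\Lambda^2$ otherwise. So $\Sigma_2$ contributes at most $9\Pi_sf(x)\le9\cM_\phi f(x)$. \qed

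{\sc Proof.} (Theorem \ref{Tmax}, inequality \eqref{max2}). The sum being finite, $G\in L^p(\nu)$ by \eqref{PiM} and \eqref{max1}. Let $0<\eps<1/2$, $\lambda>0$, and let $x$ be a point where the $\Lambda_P$ are finite, $G(x)>\lambda$ and $\cM_\phi f(x)\le\eps\lambda$.

For small $P\ni x$ we have $\gamma_P=G(x)>\lambda$. For large $P$ we have $\gamma_P<\lambda$. This is clear if $\Lambda_P(x)\to\infty$. If instead $\Lambda_P(x)$ has a finite limit $\Lambda_\infty$, then $\gamma_P\le\Lambda_P(x)^{-1}\sum_{R\ni x}\beta(R)\le\eps\lambda\,\Lambda_\infty/\Lambda_P(x)$. When we pass from $P$ to its dyadic parent, $\Lambda_P(x)$ grows by a bounded factor, so that $\gamma_P$ loses a bounded number of terms, each at most $\eps\lambda$. Hence $|\gamma_P-\lambda|\le C\eps\lambda$ for some $P$.

By Lemma \ref{Losc} and Chebyshev's inequality there is a constant $C_2$ such that the set $U_\lambda=\{|G-\lambda|\le C_2\eps\lambda\}$ has $\omega(U_\lambda)\ge1/4$. By \eqref{good},
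$$\frac14\le\omega(U_\lambda)\le\frac C{\Lambda_P(x)}\sum_{x\in Q\subseteq P}\ell(Q)^2\av{\phi\chi_{U_\lambda}}_Q\le C\cM_\phi(\phi\chi_{U_\lambda})(x).$$
Applying \eqref{max1} to $\phi\chi_{U_\lambda}$ we obtain
$$\nu(\{G>\lambda,\ \cM_\phi f\le\eps\lambda\})\le C\nu(U_\lambda).$$
We multiply by $p\lambda^{p-1}$ and integrate. If $C_2\eps\le1/2$, this gives
$$\int G^pd\nu\le\eps^{-p}\int(\cM_\phi f)^pd\nu+C\big[(1-C_2\eps)^{-p}-(1+C_2\eps)^{-p}\big]\int G^pd\nu.$$
For small $\eps$ the last term is absorbed, and \eqref{max1} concludes the proof. \qed

\section{$L^p$ estimates}
We return to a general weight $0\le\phi\in L^1_{loc}(\R^N)$, $\phi\not\equiv0$.

\begin{teo}\label{Tmain}
Let $1<p<\infty$ and $N,M\ge1$. The following are equivalent.
\begin{itemize}
\item[(i)] $\|D_{xx}u\|_p+\|\phi^{\frac12}D_{xy}u\|_p+\|\phi D_{yy}u\|_p\le C\|Lu\|_p$ for all $u\in D_p(L)$.
\item[(ii)] $\|\phi\Delta_yu\|_p\le C\|Lu\|_p$ for all $u\in D_p(L)$.
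\item[(iii)] $\phi$ satisfies $(S_p)$.
\item[(iv)] $\phi\in K_p$.
\end{itemize}
If $\phi\in L^p_{loc}$, they are also equivalent to
\begin{itemize}
\item[(v)] $\|\phi\Delta_yu\|_p\le C\|\Delta_xu+\phi\Delta_yu\|_p$ for all $u\in C_c^\infty(\R^{N+M})$.
\end{itemize}
\end{teo}

Propositions \ref{PB} and \ref{Ppower} then give the results announced in the Introduction.

\begin{cor}\label{Cmain}
Estimate \eqref{main} holds for every $\phi\in B_p(\R^N)$. If $p>N/2$, it holds for no other weight. For $\phi=|x|^\alpha$, $\alpha>-N$, it holds if and only if $\alpha p>-N$, or $p<N/2$, or $(\alpha,p)=(-2,N/2)$.
\end{cor}

The plan is as follows. From $(S_p)$ we deduce first that $\log\phi\in BMO$ and then inequality \eqref{hardy}. In the opposite direction we dominate $T_\lambda(t)$ by $\phi\,\Pi_{1/t}\cM$, so that Theorem \ref{Tmax} provides the $\mathcal R$-bounds needed in Theorem \ref{mikhlin}.

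\subsection{Necessary conditions}
We use the theorem of John and Str\"omberg \cite{stromberg}: a real measurable function $h$ is in $BMO$ if there is $\tau$ such that in every cube $|h-c|\le\tau$, for some constant $c$ depending on the cube, outside a set occupying at most a quarter of the cube.

\begin{lem}\label{Lbmo}
If $(S_p)$ holds, then $\phi>0$ a.e. and $\log\phi\in BMO$.
\end{lem}
{\sc Proof.} Fix $0<\eta<2^{-N-1}$ with $C_0\eta^{1/p'}<1$, and write $B_r=B(0,r)$.

{\em Step 1.} There is an integer $n\ge2$ such that no weight $V$ satisfies $(S_p)$ with constant $C_0$ together with
\begin{equation}\label{gap}
|B_1\cap\{V>1\}|=\eta|B_1|,\qquad|B_r\cap\{1/n<V<n\}|\le|B_r|/n\quad\text{for }0<r\le n.
\end{equation}
Otherwise, take such a weight $V_n$ for each $n$, and set
$$u_n=(1-\Delta+V_n)^{-1}\chi_{B_1},\qquad g_n=V_nu_n,\qquad Z_n=\{V_n\ge n\}.$$
Then $0\le u_n\le1$, $\|g_n\|_p\le C_0|B_1|^{1/p}$ and $|Z_n\cap B_1|\to\eta|B_1|$. The sequence $u_n$ is bounded in $W^{2,p}$. Along a subsequence, $u_n\to u$ in $L^1_{loc}$ and weakly in $W^{2,p}$, $g_n\to g$ weakly in $L^p$, and $u-\Delta u+g=\chi_{B_1}$. By \eqref{gap} and H\"older's inequality, $g_n(1-\chi_{Z_n})\to0$ in $L^1_{loc}$. Hence, for every bounded measurable set $U$,
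\begin{equation}\label{limit}
\int_Ug=\lim_n\int_{U\cap Z_n}g_n\le C_0|B_1|^{\frac1p}\liminf_n|U\cap Z_n|^{\frac1{p'}}.
\end{equation}
Since $u_n\le g_n/n$ on $Z_n$, we have $\int_{U\cap Z_n}u\to0$. So $|U\cap Z_n|\to0$ whenever $U\subseteq\{u>0\}$, and \eqref{limit} shows that $g=0$ a.e. in $\{u>0\}$. As $\Delta u=0$ a.e. in $\{u=0\}$, it follows that
$$u-\Delta u=\chi_{B_1\cap\{u>0\}}\ge0.$$
The kernel of $(1-\Delta)^{-1}$ is strictly positive, so either $u>0$ a.e. or $u=0$. In the first case $|B_1\cap Z_n|\to0$, which is false. In the second case $g=\chi_{B_1}$, and \eqref{limit} with $U=B_1$ gives $1\le C_0\eta^{1/p'}$, which is false too.

{\em Step 2.} There is $D>1$ such that, for every ball $B$ and every $a>0$, at least one of the sets $B\cap\{\phi\le a\}$, $B\cap\{\phi\ge Da\}$ has measure less than $2^N\eta|B|$.

Take $n$ from Step 1 and $D=n^{2k}$, with $k$ large, and suppose that the claim fails for a ball $B$ of radius $\rho$. Let $B^*=(2n+1)B$. The sets
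$$U_j=B^*\cap\{an^{2j-2}<\phi<an^{2j}\},\qquad1\le j\le k,$$
are disjoint, so one of them has measure at most $|B^*|/k$. For this $j$, $|\{\cM\chi_{U_j}>1/n\}|\le Cn|B^*|/k<2^N\eta|B|$, provided $k$ is large in terms of $n,\eta,N$. Hence there is a density point $x_0\in B$ of $\{\phi\le a\}$ with $\cM\chi_{U_j}(x_0)\le1/n$. Put $a'=an^{2j-1}$. The proportion of $B(x_0,r)$ occupied by $\{\phi>a'\}$ tends to $0$ with $r$ and is at least $\eta$ for $r=2\rho$. So it equals $\eta$ for some $r_0\le2\rho$. Then $V=\phi(x_0+r_0\,\cdot)/a'$ satisfies \eqref{gap}, a contradiction.

{\em Step 3.} Suppose that $\{\phi=0\}$ has positive measure. Then for suitable $B$, $a_0>0$ and small $\eta$, both $\{\phi=0\}$ and $\{\phi\ge a_0\}$ meet $B$ in measure at least $2^N\eta|B|$. This contradicts Step 2 with $a=a_0/D$. Thus $\phi>0$ a.e. If $a$ is a median of $\phi$ in a ball $B$, Step 2 applied to $a$ and to $a/D$ shows that $|\log\phi-\log a|<\log D$ in $B$, outside a set of measure $2^{N+1}\eta|B|$. We apply this to the ball circumscribed about a cube, with $\eta$ small, and conclude by the John-Str\"omberg theorem. \qed

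\begin{prop}\label{Pnec}
If $(S_p)$ holds, then $\phi\in K_p$.
\end{prop}
{\sc Proof.} By Lemma \ref{Lbmo} and Proposition \ref{Phardy} we have to prove \eqref{hardy}. Fix $Q$ and $s$, and put $E=E(Q,s)$, $r=2\sqrt N\ell(Q)$ and
$$I_\rho f=\frac1N\int_0^\rho\tau A_\tau f\,d\tau.$$
The operator $I_\rho$ is a convolution with an integrable kernel. For $u\in W^{2,p}$, the mean of $u$ over the sphere $\partial B(x,\rho)$ is $u(x)+I_\rho\Delta u(x)$ for a.e. $x$.

Let $0\le f\in L^p$, $u=J_\lambda(t)f$ and $g=(\lambda+t\phi)u$, with $t,\lambda$ to be chosen. Then $\Delta u=g-f$ and $\|g\|_p\le(1+C_0)\|f\|_p$. Set $U=u+I_rg$, which is finite a.e. Since $u,f,g\ge0$, the formula for spherical means gives
\begin{equation}\label{U}
I_rf\le U,\qquad A_\tau u\le U\quad\text{for }0<\tau\le r.
\end{equation}
Fix $1<q<p$ and let $h=(\cM g^q)^{1/q}$, so that $\|h\|_p\le C\|f\|_p$ and $(A_\tau g^q)^{1/q}\le A_\tau h$. We split $B=B(x,\tau)$ according to whether $\phi\le D\phi_B$ or not. By \eqref{U}, \eqref{JN} and H\"older's inequality,
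$$A_\tau g(x)\le(\lambda+tD\phi_{B(x,\tau)})U(x)+\eps A_\tau h(x),\qquad\eps=(\kappa/\log D)^{1/q'}.$$
For $x\in E$ we have $\int_0^r\tau\phi_{B(x,\tau)}\,d\tau\le C_3\Lambda_Q(x)\le C_3s$. Choosing $\lambda=1/(4r^2)$ and $t=1/(4C_3Ds)$, we obtain $I_rg\le U/2+\eps I_rh$ on $E$. Therefore
$$I_rf\le U\le2u+2\eps I_rh\qquad\text{on }E.$$
Let $X_n<\infty$ be the norm in $L^p$ of the positive operator $f\mapsto\min\{\phi,n\}\chi_EI_rf$. The last inequality and $(S_p)$ give $X_n\le2C_0/t+C\eps X_n$, where $C$ depends only on $N,p,C_0$. We fix $D$ so large that $C\eps\le1/2$ and let $n\to\infty$. This proves
$$\int_E(I_rf)^pd\nu\le Cs^p\|f\|_p^p.$$
Finally take $f=\sup_{R\subseteq Q}c_R\chi_R$, so that $\|f\|_p^p\le\sum c_R^p|R|$. If $x\in R$ and $\sqrt N\ell(R)\le\tau\le2\sqrt N\ell(R)$, then $c_R\le CA_\tau f(x)$. Hence $\sum_{R\subseteq Q}\ell(R)^2c_R\chi_R\le CI_rf$, and \eqref{hardy} follows. \qed

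\subsection{Square function estimates}

\begin{lem}\label{Lpoint}
If $\log\phi\in BMO$, then $tJ_\lambda(t)f\le C\,\Pi_{1/t}(\cM f)$ a.e., for all $t,\lambda>0$ and $0\le f\in L^p$.
\end{lem}
{\sc Proof.} By monotone convergence we may assume that $f\in L^\infty_c$. Then $u=J_\lambda(t)f$ is nonnegative, $u\in L^2\cap L^\infty$, $\Delta u\in L^1_{loc}$ and $\Delta u\ge t\phi u-f$.

Let $\psi$ be the radial, compactly supported solution of $\Delta\psi=\chi_{B_4}/|B_4|-\chi_{B_1}/|B_1|$. It is continuous, vanishes outside $B_4$ and is strictly decreasing in $|x|$ in $B_4$, hence positive there. Since $A_{4r}u-A_ru=r^{2-N}\psi(\cdot/r)*\Delta u$, we have
\begin{equation}\label{means}
A_{4r}u-A_ru\ge ctr^2A_{2r}(\phi u)-Cr^2A_{4r}f.
\end{equation}
Fix $x$ and $B=B(x,2r)$. Let $v\ge0$ solve $-\Delta v=f$ in $B$, $v=0$ on $\partial B$, so that $\av v_B\le Cr^2A_{4r}f(x)$. The function $h=(u-v)_+\le u$ is subharmonic in $B$. We use the mean value inequality for nonnegative subharmonic functions, which holds for every positive exponent, with the exponent $\theta=\delta/(1+\delta)$. By H\"older's inequality and \eqref{JN},
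$$\sup_{B(x,r)}h\le C\av{h^\theta}_B^{1/\theta}\le C\av{\phi h}_B\av{\phi^{-\delta}}_B^{1/\delta}\le C\phi_B^{-1}\av{\phi u}_B.$$
As $u\le h+v$, it follows that $A_{2r}(\phi u)(x)\ge c\phi_B\big(A_ru(x)-Cr^2A_{4r}f(x)\big)$.

We insert this in \eqref{means} with $r=4^j$. Let $Q_j\ni x$ be the dyadic cube of side $4^j$ and $a_j=A_{4^j}u(x)$. We obtain
$$a_j\le\frac{a_{j+1}}{1+ct\,m(Q_j)}+C\ell(Q_j)^2A_{4^{j+1}}f(x).$$
Put $\pi_j=\prod_{i<j}(1+ct\,m(Q_i))$. For a.e. $x$ this product converges, $a_j/\pi_j\to u(x)$ as $j\to-\infty$, and $a_j\to0$ as $j\to\infty$. Dividing by $\pi_j$ and summing over $j$, we get
$$u(x)\le C\sum_j\frac{\ell(Q_j)^2A_{4^{j+1}}f(x)}{\pi_j}\le C\sum_j\frac{\ell(Q_j)^2\av{\cM f}_{Q_j}}{\pi_j}.$$
The values of $m$ on consecutive cubes are comparable. Hence the sum of $m(Q_i)$ over the even $i<j$, and that over the odd $i<j$, are both at least $c\Lambda_{Q_j}(x)$. Therefore $\pi_j\ge c(1+t\Lambda_{Q_j}(x))^2$. Since $t(1+t\tau)^{-2}=k_{1/t}(\tau)$, the proof is complete. \qed

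\begin{prop}\label{PR}
If $\phi\in K_p$, then $\{T_\lambda(t):t,\lambda>0\}$ is $\mathcal R$-bounded in $L^p(\R^N)$. In particular $(S_p)$ holds.
\end{prop}
{\sc Proof.} Given finitely many $t_i,\lambda_i,f_i$, set $g_i=\cM f_i$ and $g=(\sum g_i^2)^{1/2}$, and choose $j(i)\in\Z$ with $2^{j(i)}\simeq1/t_i$. By Lemma \ref{Lpoint}, the Cauchy-Schwarz inequality and \eqref{PiM},
$$|T_{\lambda_i}(t_i)f_i|^2\le C\phi^2\big(\Pi_{2^{j(i)}}g_i\big)^2\le C\phi^2\,\cM_\phi g\cdot\Pi_{2^{j(i)}}(g_i^2/g).$$
The functions $h_j=\sum_{j(i)=j}g_i^2/g$ add up to $g$. By Theorem \ref{Tmax},
$$\Big\|\Big(\sum_i|T_{\lambda_i}(t_i)f_i|^2\Big)^{\frac12}\Big\|_p\le C\|\cM_\phi g\|_{L^p(\nu)}^{\frac12}\Big\|\sum_j\Pi_{2^j}h_j\Big\|_{L^p(\nu)}^{\frac12}\le C\|g\|_p,$$
and the Fefferman-Stein inequality applies to $g$. \qed

\subsection{Mixed derivatives}
No further assumption on $\phi$ or $N$ is needed here, thanks to the positivity of the resolvent.

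\begin{lem}\label{Lgrad}
If $0\le u\in W^{2,p}(\R^N)$, then for a.e. $x$ and all $r>0$
$$|\nabla u(x)|\le C\big(r^{-1}u(x)+r\cM(\Delta u)(x)\big).$$
\end{lem}
{\sc Proof.} Convolution with a radial decreasing mollifier increases $\cM(\Delta u)$ at most by a constant factor, so we may assume that $u$ is smooth. In $B(x,r)$ write $u=h+v$, with $h$ harmonic and $v=0$ on the boundary. Green's representation formula gives $|v(x)|+r|\nabla v(x)|\le Cr^2\cM(\Delta u)(x)$. Since $h\ge0$, we have $r|\nabla h(x)|\le Nh(x)\le N(u(x)+|v(x)|)$. \qed

\begin{prop}\label{PW}
If $\phi\in K_p$, then the operators $W^i_\lambda(t)=(t\phi)^{\frac12}D_{x_i}J_\lambda(t)$, $t,\lambda>0$, $1\le i\le N$, form an $\mathcal R$-bounded family in $L^p(\R^N)$.
\end{prop}
{\sc Proof.} Let $f\ge0$ and $u=J_\lambda(t)f$. By Lemma \ref{Lres}, $u\in W^{2,p}$ and $|\Delta u|\le T_\lambda(t)f+C\cM f$. Lemma \ref{Lgrad} with $r=(t\phi(x))^{-1/2}$ yields
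$$|W^i_\lambda(t)f|\le C\cM\big(T_\lambda(t)|f|\big)+C\cM(\cM f).$$
Splitting into four nonnegative functions, we get the same bound for complex $f$. The claim follows from Proposition \ref{PR} and the Fefferman-Stein inequality. \qed

\subsection{Proof of the main theorem and description of the domain}
{\sc Proof.} (Theorem \ref{Tmain}, equivalence of (i)--(iv)). Clearly (i) implies (ii), and (iii) implies (iv) by Proposition \ref{Pnec}.

Assume (ii). Then $\phi\Delta_y(\lambda-L)^{-1}$ has norm at most $2C$ in $L^p$. Take $0\le a,b\in L^\infty_c(\R^N)$ with $\phi b$ bounded, and a Schwartz function $\psi$ on $\R^M$. Let $u=(\lambda-L)^{-1}(a\otimes\psi)$. The function $y\mapsto-\int b\,\phi\Delta_yu\,dx$ has $L^p$ norm at most $2C\|a\|_p\|b\|_{p'}\|\psi\|_p$, and by \eqref{fourier} its Fourier transform is $\hat\psi(\xi)\int b\,T_\lambda(|\xi|^2)a\,dx$. A scalar $L^p$ multiplier is essentially bounded by its multiplier norm. Hence
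$$t\int b\,\phi\,J_\lambda(t)a\,dx\le2C\|a\|_p\|b\|_{p'}$$
for a.e. $t$, and then for every $t$ because $J_\lambda(t)a$ is nonincreasing in $t$. Positivity and monotone convergence give (iii).

Assume (iv). By Propositions \ref{PR}, \ref{PW} and Lemma \ref{Lres}, the operator $\phi^{1/2}\nabla$ is bounded from $Y$ to $L^p$, the maps $T_\lambda$ and $W^i_\lambda$ are smooth in $t$, and
$$tT_\lambda'=T_\lambda-T_\lambda^2,\qquad t(W^i_\lambda)'=\tfrac12W_\lambda^i-W_\lambda^iT_\lambda.$$
By induction, for each $n$ the families $(t\partial_t)^nT_\lambda(t)$ and $(t\partial_t)^nW^i_\lambda(t)$, $t,\lambda>0$, are $\mathcal R$-bounded. Therefore Theorem \ref{mikhlin} applies, uniformly in $\lambda$, to
\begin{equation}\label{symbols}
\frac{\xi_h\xi_k}{|\xi|^2}\,T_\lambda(|\xi|^2),\qquad\frac{\xi_h}{|\xi|}\,W^i_\lambda(|\xi|^2).
\end{equation}
Let $\mathcal F$ be the span of the functions $a(x)\psi(y)$ with $a\in L^\infty_c$ and $\hat\psi\in C_c^\infty(\R^M\setminus\{0\})$. It is dense in $L^p$. If $f\in\mathcal F$, then by \eqref{fourier} and Lemma \ref{Lres} $u=(\lambda-L)^{-1}f$ is a Schwartz function of $y$ with values in $Y$, and $\lambda u-\Delta_xu-\phi\Delta_yu=f$. Up to constant factors, $\phi D_{y_hy_k}u$ and $\phi^{1/2}D_{x_iy_h}u$ are obtained from $f$ through the multipliers \eqref{symbols}. The equation then controls $\Delta_xu$, and the Calder\'on-Zygmund inequality in $x$ controls $D_{xx}u$. Thus
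$$\|D_{xx}u\|_p+\|\phi^{\frac12}D_{xy}u\|_p+\|\phi D_{yy}u\|_p\le C\|\lambda u-Lu\|_p,$$
with $C$ independent of $\lambda$. By density and closedness this estimate, as well as the identity $Lu=\Delta_xu+\phi\Delta_yu$, extends to every $u\in D_p(L)$; here the convergence of $\nabla_xu$ follows from that of $u$ and $D_{xx}u$. Letting $\lambda\to0$ we obtain (i). \qed

Before dealing with (v) we identify the domain.

\begin{teo}\label{Tdomain}
If $\phi\in K_p$, then
$$D_p(L)=\{u\in L^p:\ D_{xx}u,\ \phi D_{yy}u\in L^p\},\qquad Lu=\Delta_xu+\phi\Delta_yu,$$
and $\nabla_xu,\ \phi^{\frac12}\nabla_yu,\ \phi^{\frac12}D_{xy}u\in L^p$ for every $u\in D_p(L)$. If moreover $\phi\in L^p_{loc}$, then $C_c^\infty(\R^{N+M})$ is a core for $L$.
\end{teo}
{\sc Proof.} We have just shown that $D_p(L)$ is contained in the set on the right. The first order terms are controlled by the usual interpolation inequalities on sections. For the opposite inclusion we argue by dissipativity, as in \cite{MNS}. It suffices to show that an element $u$ of that set with $u=\Delta_xu+\phi\Delta_yu$ vanishes. Almost all sections of $u$, in either variable, are in $W^{2,p}$, and ${\rm Re}\int\Delta v\,\overline v|v|^{p-2}\le0$ for $v\in W^{2,p}$. Multiplying the equation by $\overline u|u|^{p-2}$ and using Fubini's theorem, we get $\|u\|_p^p\le0$.

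It follows that $W^{2,p}(\R^M;Y)$ embeds continuously in $D_p(L)$. This space contains the core $(I-L)^{-1}\mathcal F$. If $\phi\in L^p_{loc}$, then $C_c^\infty(\R^N)$ is dense in $Y$ by Lemma \ref{Lres}. Hence $C_c^\infty(\R^N)\otimes C_c^\infty(\R^M)$ is dense in $W^{2,p}(\R^M;Y)$, and therefore in $D_p(L)$. \qed

{\sc Proof.} (Theorem \ref{Tmain}, condition (v)). Let $\phi\in L^p_{loc}$. If (i)--(iv) hold, then $C_c^\infty\subseteq D_p(L)$ by Theorem \ref{Tdomain}, and (v) follows. Conversely, apply (v) to $v(x)e^{i\xi\cdot y}\psi(\eps y)$, where $v$ and $\psi\ne0$ are test functions and $|\xi|^2=t$. We multiply by $\eps^{M/p}$, let $\eps\to0$ and use Lemma \ref{Lres} (ii) to obtain
$$\|t\phi v\|_p\le C\|(-\Delta+t\phi)v\|_p\le2C\|(\lambda-\Delta+t\phi)v\|_p.$$
By the same lemma this is $(S_p)$ for a dense set of functions $f$, and Fatou's lemma extends it to all of $L^p$. \qed

\end{document}
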